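\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\Et}{E_{\rm trap}}
\newcommand{\Om}{\bm{\Omega}}

\begin{document}

\title{Limits on the Height and Width of Avalanche Loss Features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Narrow peaks in the loss rate of trapped atoms near an Efimov atom-dimer
resonance have been attributed to avalanches of secondary collisions after
3-body recombination. Langmack, Smith, and Braaten found no such peak in Monte
Carlo calculations with zero-range cross sections and selected experimental
parameters. We derive analytic bounds for their model that include every order
of multiple scattering. Let $N$ be the mean number of atoms lost per
recombination into the shallow dimer. For a given cloud, the logarithmic
derivative of $N$ with respect to the scattering length is at most a power of
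$\ln(E_d/\Et)$, where $E_d$ is the dimer binding energy and $\Et$ is the trap
depth. The bound is uniform in the decay parameter $\eta_*$ of the Efimov
trimer. The width of an avalanche feature therefore stays nonzero as
$\eta_*\to0$, and it cannot shrink as any power of $\Et/E_d$. We also obtain a
closed-form ceiling on $N$ that assumes only S-wave unitarity for the
atom-dimer interaction. For the thermal $^7$Li gas in which a peak was seen
near $200\,a_0$, it gives $N<4.3$, whatever the position and width of the
resonance.
\end{abstract}

\maketitle

\section{Introduction}

Identical bosons with a large positive scattering length $a$ form a shallow
dimer with binding energy $E_d=\hbar^2/ma^2$. They also form a sequence of
Efimov trimers \cite{Efimov,BH}. One of these reaches the atom-dimer threshold
at an {\it atom-dimer resonance} $a=a_*$. In a cold mixture of atoms and
dimers, the result is a loss peak \cite{Knoop} whose relative width is set by
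the decay parameter $\eta_*$ of the trimer.

Narrow peaks near $a_*$ have also been reported in gases of $^{39}$K
\cite{Zaccanti} and $^7$Li \cite{Pollack,Machtey,Dyke} that were prepared
without dimers. Zaccanti et al.\ attributed them to an {\it avalanche
mechanism}: the dimer created by 3-body recombination scatters resonantly on
its way out of the cloud and ejects additional atoms \cite{Zaccanti}. Later
searches in $^{133}$Cs \cite{Zenesini} and in a $^{40}$K-$^{87}$Rb mixture
\cite{Hu} found no such peak. A coexisting dimer condensate has been proposed
as an alternative explanation, but it does not apply to thermal gases
\cite{LSB3}.

Langmack, Smith, and Braaten (LSB) simulated the avalanche with
energy-dependent cross sections in an inhomogeneous cloud \cite{LSB1,LSB2}.
They obtained only a broad enhancement and concluded that the mechanism cannot
give a narrow feature. Their evidence leaves two questions open.

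The first concerns parameters that were not simulated. LSB explained their
result by noting that the resonance is sharp only for slow dimers, which seldom
eject atoms. However, a dimer with kinetic energy as low as $\frac98\Et$ can
still eject an atom, and its cross section varies on a scale of order
$\max\{\eta_*,(\Et/E_d)^{1/2}\}$ in $\ln a$. Their argument therefore allows a
peak that narrows at this rate.

The second concerns the zero-range cross sections. In one hyperfine state of
$^7$Li, the trimer has since been observed to survive above the atom-dimer
threshold \cite{Yudkin}. A resonance of that kind could act on fast dimers.

In this paper, we address both questions within the LSB model. We show that
the mean number $N$ of lost atoms satisfies
\begin{equation}
\left|\frac{d\ln N}{d\ln a}\right|\le C_1
\left(\ln\frac{E_d}{\Et}\right)^{15/2}
\label{main}
\end{equation}
for $0.6\le a/a_*\le 6$ and $E_d>6\Et$. The constant $C_1$ depends only on the
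aspect ratios of the cloud and an upper limit on its opacity. We also show that
unitarity puts a ceiling on $N$, given in Eq.~(\ref{ceiling}), for an arbitrary
S-wave atom-dimer interaction. The width bound is a statement about scaling,
and its constant is too large to compare with data. The ceiling is numerically
restrictive.

Sections~\ref{sec:few} and \ref{sec:inputs} collect the few-body and
experimental inputs. Section~\ref{sec:method} develops the transport estimates
that take the place of a simulation. Section~\ref{sec:results} derives the
bounds and applies the ceiling to $^7$Li and $^{39}$K.
Section~\ref{sec:open} describes what remains open.

\section{Few-body physics}
\label{sec:few}

\subsection{Kinematics}

Recombination into the shallow dimer produces an atom with energy
$\frac23E_d$ and a dimer with energy $E_0=\frac13E_d$. They move back to back
along an isotropically distributed axis. Their later collisions are S-wave
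collisions with atoms at rest.

An atom with energy $E$ has the cross section
\begin{equation}
\sigma_{AA}(E)=\frac{\sigma_\infty}{1+E/2E_d},\qquad \sigma_\infty=8\pi a^2 .
\end{equation}
Each of the two outgoing atoms carries a fraction of $E$ that is uniform on
$[0,1]$. If the incoming direction is $\Om$ and the outgoing direction is
$\Om'$, this fraction is $(\Om\cdot\Om')^2$. The distribution of $\Om'$ is
\begin{equation}
\max\{\Om\cdot\Om',0\}\,d\Omega'/\pi .
\label{recoil}
\end{equation}

In an elastic collision, a dimer keeps a fraction $z$ of its energy that is
uniform on $[\frac19,1]$. The direction of the struck atom again has the
distribution (\ref{recoil}). We will need
\begin{equation}
\langle\sqrt z\rangle=\tfrac{13}{18},\qquad
\mu\equiv\langle-\ln z\rangle=1-\tfrac18\ln9\approx0.725 .
\end{equation}

\subsection{Atom-dimer cross sections}

Let $k$ be the center-of-mass wavenumber in units of $1/a$, so that
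$k^2=4E/9E_d$ for a dimer with energy $E$. Its initial value is
$k_0=2/(3\sqrt3)$. In terms of the phase shift $\delta_{AD}$, define
$g=k\cot\delta_{AD}$, $\gamma=-{\rm Im}\,g\ge0$, and $h=g-ik$. The total cross
section and the probability that a collision is elastic are
\begin{equation}
\sigma=\frac{4\pi a^2}{|h|^2}\,\frac{k+\gamma}{k},\qquad
\beta=\frac{k}{k+\gamma}.
\label{sigma}
\end{equation}
Since $|h|\ge k+\gamma$, the cross section for the first collision cannot
exceed the unitarity limit
\begin{equation}
\sigma_U=27\pi\hbar^2/mE_d .
\end{equation}
This form of the limit holds even if $E_d$ differs from $\hbar^2/ma^2$.

For the width bounds, we use Efimov's radial law \cite{BH},
\begin{equation}
g=c_1(k)+c_2(k)\cot(\theta+i\eta_*),\qquad
\theta=x+\phi(k),\qquad x=s_0\ln(a/a_*),
\end{equation}
where $s_0\approx1.00624$ and $c_1$, $c_2$, and $\phi$ are real. The
parametrization of Ref.~\cite{BH} has $c_2=0.32+0.82k^2-0.14k^4$ and
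$\phi=0.97-0.83k^2+0.23k^4$.\footnote{The constant in $\phi$ is fixed by
$c_1(0)=-0.22$ and the condition that $g$ vanish at $k=x=\eta_*=0$. It is
absent from the formula as printed in Ref.~\cite{LSB2}.}
With $\Delta=\sin^2\theta+\sinh^2\eta_*$, we have
\[
|\partial_xg|=c_2/\Delta,\qquad
\gamma=c_2\sinh\eta_*\cosh\eta_*/\Delta,\qquad
\partial_x\ln\gamma=-\sin2\theta/\Delta .
\]
For $k\le k_0$ and $0.6\le a/a_*\le6$, one has $0.32\le c_2\le0.44$ and
$0.336<\theta<2.78$. Therefore
\begin{equation}
|\partial_xg|\le b,\qquad |\partial_x\gamma|\le b'\gamma,\qquad
\gamma\ge0.32\tanh\eta_*,
\label{hyp}
\end{equation}
with $b=4.1$ and $b'=5.8$. These inequalities are all that we use from the
parametrization. Together with Eq.~(\ref{sigma}), they give
\begin{equation}
|\partial_x\ln\sigma|\le b'+\frac{2b}{|h|},\qquad
\sigma\ge\frac{4\pi a^2}{|h|^2},\qquad
|\partial_x\beta|\le b'\beta .
\label{key}
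\end{equation}
Thus $\sigma$ can vary rapidly only where $|h|$ is small, and there the mean
free path is short. The width bounds come from this compensation.

\section{Experimental inputs}
\label{sec:inputs}

\subsection{Trap depth and loss rate}

We write $R=E_d/\Et$ and $L=\ln R$. We assume $R>6$, so that both
recombination products initially have enough energy to escape. The model has a
discontinuity at $R=6$ \cite{LSB2}. The 3-body loss rate constant is
$L_3=N\alpha_{\rm shallow}+3\alpha_{\rm deep}$. The event rate constants
$\alpha$ for shallow and deep dimers have no narrow structure at $a_*$
\cite{BH}, so an avalanche peak must come from $N$.

\subsection{Number densities}

The density is $n(\bm r)=n_0f(\bm y)$ with $\bm y=M\bm r$, where $M$ is a
diagonal matrix proportional to the trapping frequencies. For a Thomas-Fermi
condensate, $f=\max\{1-y^2,0\}$. For a thermal gas, $f=e^{-y^2/2}$. Both
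profiles are log-concave.

The column density along the whole line through the center in the direction
$\Om$ is
\begin{equation}
S(\Om)=c_fn_0/|M\Om|,
\end{equation}
with $c_f=\frac43$ or $\sqrt{2\pi}$, respectively. No parallel line has a
larger column density. We denote its minimum, maximum, mean, and rms values
over directions by $S_{\min}$, $S_{\max}$, $\bar S$, and $S_{\rm rms}$. The
{\it opacity} is
\begin{equation}
\tau=27\pi a^2S_{\min}.
\end{equation}
When $a$ is scanned at fixed atom number and temperature, the aspect ratios
are unchanged. The opacity scales as $a^{8/5}$ for a condensate and as $a^2$
for a thermal gas.

The recombination point has the probability density $p_0\propto n^3$. A line
at a scaled distance $\varrho$ from the center has column density
$S(\Om)(1-\varrho^2)^{3/2}$ or $S(\Om)e^{-\varrho^2/2}$. In both cases, its
average over $p_0$ is $\frac34S(\Om)$. By reflection symmetry, the mean column
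density ahead of a recombination product is $\frac38\bar S$.

\section{Transport method}
\label{sec:method}

\subsection{Approximations}

We adopt the model of Ref.~\cite{LSB2} without further approximation.
\begin{itemize}
\item Particles move on straight lines through a static cloud. They cross a
column density $s$ without a collision with probability $e^{-\sigma s}$.
\item An atom with $E<\Et$ stays trapped. A faster atom is lost if it leaves
the cloud.
\item A dimer that leaves with $E>2\Et$ removes 2 atoms. Any other dimer
eventually has an inelastic collision, which removes 3 atoms.
\end{itemize}
In particular, $N\ge2$.

\subsection{Atom loss}

Let the {\it yield} $u(\bm r,\Om,E)$ be the mean number of atoms lost in the
avalanche started by one atom. Define
\begin{equation}
Y=\max\{1,\ \sup_{E\le E_d}u\}.
\end{equation}
Neither quantity depends on the atom-dimer interaction.

To bound them in any cloud, set $w=E/\Et$. Let $v(w)=0$ for $w<1$ and
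$v(w)=\max\{1,w/2\}$ otherwise. The average of $v$ over $[0,w]$ is at most
$w/4$. Hence the sum of $v$ over all atoms cannot increase on average in an
atom-atom collision. Every lost atom has $v\ge1$, so $u\le v$ and $Y\le R/2$.

A thin cloud allows a better bound. If $\sigma_\infty S_{\max}\le\frac13$, then
$Y\le1+\frac13(2Y-1)$, which gives $Y\le2$. We can refine this by averaging
over directions. By Eq.~(\ref{recoil}), the evenness of $S$, and the
Cauchy-Schwarz inequality, an atom emerging from any collision has
\begin{equation}
\sigma_\infty\langle S(\Om')\rangle\le
\xi\equiv\tfrac{2}{\sqrt3}\,\sigma_\infty S_{\rm rms}.
\label{xi}
\end{equation}
Let $U$ be the larger of 1 and the supremum of the mean yield of an atom
emerging from an atom-atom collision. Conditioning on whether that atom
collides again gives $U\le1+\xi(2U-1)$. If $\xi<\frac12$, it follows that
$2U-1\le\Gamma\equiv1/(1-2\xi)$. An atom with column density $s$ ahead of it
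therefore has
\begin{equation}
u\le\Theta(E-\Et)+\Gamma\sigma_\infty s ,
\label{uthin}
\end{equation}
where $\Theta$ is the step function.

\subsection{Dimer flights}

Because the scattering is isotropic, the velocities produced by successive
elastic collisions of the dimer have a distribution that does not depend on
the cross sections. We draw this entire sequence first and average over it at
the end.

Flight $j=0,1,\dots$ has energy $E_j$, direction $\Om_j$, and corresponding
values $k_j,h_j,\sigma_j,\beta_j$. Let $u_{j+1}(\bm r)$ be the yield of the
atom struck at the end of that flight. Let $J$ be the first index with
$E_J\le\frac98\Et$. From then on, the dimer can neither escape nor eject an
atom elastically. Since $E_J>\frac18\Et$, Wald's identity gives
\begin{equation}
\langle J\rangle\le\ln(8R/3)/\mu .
\label{wald}
\end{equation}

Let $T_j$ average a function over the endpoint of flight $j$, counting zero if
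the dimer leaves. With column density $s$ as the coordinate along the flight,
its kernel is $\sigma_je^{-\sigma_js}$. The kernel of $T_j^2$ is
$\sigma_j^2se^{-\sigma_js}$, so
\begin{equation}
\partial T_j/\partial\ln\sigma_j=T_j-T_j^2 .
\label{dT}
\end{equation}
Let $W_j(\bm r)$ be the mean further loss caused by a dimer that starts flight
$j$ at $\bm r$, not counting its own two atoms. Then $W_J=1$ and
\begin{equation}
W_j=\chi_j+T_jQ_j,\qquad
Q_j=1-\chi_j+\beta_j(u_{j+1}+W_{j+1}-1),
\label{W}
\end{equation}
where $\chi_j=\Theta(2\Et-E_j)$. Write $(p,W)=\int d^3r\,pW$, and let $u_0$ be
the yield of the recombination atom. The mean loss is
\begin{equation}
N=2+\langle(p_0,u_0)\rangle+\langle(p_0,W_0)\rangle .
\end{equation}

Define $p_{j+1}=T_j^\dagger p_j$, $B_0=1$, and $B_{j+1}=B_j\beta_j$. We
differentiate Eq.~(\ref{W}) with respect to any parameter of the atom-dimer
interaction, use Eq.~(\ref{dT}), and iterate:
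\begin{equation}
\partial(p_0,W_0)=\sum_{j<J}B_j\Big[
(\partial\ln\sigma_j)\,(p_j-p_{j+1},T_jQ_j)
+(\partial\beta_j)\,(p_{j+1},u_{j+1}+W_{j+1}-1)\Big].
\label{exact}
\end{equation}
Backward induction in Eq.~(\ref{W}) gives
$0\le W_j\le1+Y\sum_{i=j+1}^JB_i/B_j$. Thus $B_j|Q_j|$ and
$B_{j+1}|u_{j+1}+W_{j+1}-1|$ are both at most
\begin{equation}
Z_j=Y\sum_{i=j}^JB_i .
\end{equation}
It follows that
\begin{equation}
|\partial(p_0,W_0)|\le\sum_{j<J}
\big(|\partial\ln\sigma_j|\,D_j+|\partial\ln\beta_j|\big)Z_j,\qquad
D_j=\int d^3r\,|p_j-p_{j+1}|\le2 .
\label{sens}
\end{equation}

\subsection{Displacement of a slow dimer}

A short flight barely changes the spatial distribution of the dimer. We now
show that, for $j\ge1$,
\begin{equation}
D_j\le K\,P\sqrt{\frac{j+3}{\sigma_jS_{\min}}},\qquad
P=1-e^{-\sigma_0S(\Om_0)},
\label{disp}
\end{equation}
where $K$ is a numerical constant. This holds for every velocity sequence and
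for arbitrary cross sections.

In the coordinates $\bm y$, flight $j$ has the direction
$\bm e_j=M\Om_j/|M\Om_j|$. Its collision probability per unit length is
$\lambda_jf$, where $\lambda_j=\sigma_jS(\Om_j)/c_f$. Write
$p_j\,d^3r=f\rho_j\,d^3y/I$ with $I=\int f^3d^3y$. Then $\rho_0=f^2$, and
$\rho_{j+1}=A_j\rho_j$ is the solution of
\begin{equation}
\bm e_j\cdot\nabla\rho_{j+1}=\lambda_jf\,(\rho_j-\rho_{j+1})
\label{transport}
\end{equation}
that vanishes upstream.

On each line, use $t=\int f\,d\ell$ as the coordinate. Then $A_j$ is
convolution with $\lambda_je^{-\lambda_jt}$ on an interval of length at most
$c_f$. By Young's inequality, its norm is at most $1-e^{-\lambda_jc_f}$ for
each of the norms $\|\rho\|_q=(\int f|\rho|^qd^3y)^{1/q}$ with
$1\le q\le\infty$. In particular, $A_0$ has norm at most $P$, and
$0\le\rho_j\le P$ for $j\ge1$.

Let a prime denote the derivative along any fixed unit vector. The functions
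$\rho_j$ are locally Lipschitz, and differentiating Eq.~(\ref{transport})
gives
\begin{equation}
\rho_{j+1}'=A_j\big[\rho_j'+(f'/f)(\rho_j-\rho_{j+1})\big].
\end{equation}
We take $q=1$ for the condensate and $q=2$ for the thermal gas. Then
$G=\|f'/f\|_q$ is finite, and it equals $\pi$ or $(2\pi)^{3/4}$, respectively.
Since $\|\rho_0'\|_q\le2G$, the first flight gives $\|\rho_1'\|_q\le3PG$. Each
later flight adds at most $PG$, so
\begin{equation}
\|\rho_{j+1}'\|_q\le(j+3)PG .
\label{grad}
\end{equation}

Now choose the fixed vector to be $\bm e_j$. The function
$f|\rho_j-\rho_{j+1}|$ is at most $Pf$. By Eq.~(\ref{transport}), it also
equals $|\rho_{j+1}'|/\lambda_j$. It is therefore at most the geometric mean of
these two expressions. H\"older's inequality then gives
\begin{equation}
I\,D_j\le\sqrt{P/\lambda_j}\int d^3y\,\sqrt{f|\rho_{j+1}'|}
\le H\sqrt{P\,\|\rho_{j+1}'\|_q/\lambda_j}\,.
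\end{equation}
Here $H=(4\pi/3)^{1/2}$ for the condensate and
$H=(\int f^{1/3}d^3y)^{3/4}$ for the thermal gas. Inserting Eq.~(\ref{grad})
proves Eq.~(\ref{disp}) with $K=H\sqrt{c_fG}/I$.

\subsection{Previous models}

Schuster et al.\ described avalanches in a condensate as a branching process
controlled by the collisional opacity \cite{Schuster}. Equation~(\ref{uthin})
is a direction-averaged bound of that type. The models of Zaccanti et al.\
\cite{Zaccanti} and Machtey et al.\ \cite{MKK} follow only the dimer. They use
threshold cross sections and a single column density, and they predict narrow
peaks. LSB added the energy dependence, the geometry, and the rescattering of
the atoms, and they evaluated the model numerically \cite{LSB1,LSB2}. The
inequalities we use as tools are standard, and so are regularity estimates for
transport equations with given coefficients (see, e.g., Ref.~\cite{Bal}). The
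additional feature of Eq.~(\ref{disp}) is that its constant is independent of
all the cross sections, which may become arbitrarily large during an
avalanche.

\section{Results}
\label{sec:results}

\subsection{Height of a loss feature}

In this subsection, the S-wave atom-dimer amplitude and the binding energy are
arbitrary. The atom-atom cross section need only be isotropic and at most
$\sigma_\infty$.

The bound $u\le v$ gives a ceiling for any cloud. The recombination atom
yields at most $R/3$. The energy of an atom struck by the dimer is uniform on
an interval starting at zero, so its mean yield is at most half its mean
energy in units of $\Et$. All such atoms together yield at most $R/6$. The
dimer removes at most 3 more atoms, so
\begin{equation}
N\le3+R/2 .
\label{crude}
\end{equation}

For a thin cloud, with $\xi<\frac12$, we can do much better. By
Eq.~(\ref{uthin}), the recombination atom yields on average at most
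$1+\frac38\Gamma\sigma_\infty\bar S$. The dimer causes no extra loss unless it
collides. By unitarity and Jensen's inequality, the probability that it does
is at most
\begin{equation}
P_U=1-\exp(-\tfrac38\sigma_U\bar S).
\end{equation}
Given a first collision, Eqs.~(\ref{xi}) and (\ref{uthin}) bound the mean extra
loss by $1+N_{\rm ej}+\xi\Gamma\langle J\rangle$. Here $N_{\rm ej}$ is the mean
number of struck atoms with energy above $\Et$ in the full velocity sequence,
and the 1 allows for an inelastic collision.

To bound $N_{\rm ej}$, consider a dimer with $w=E/\Et>\frac98$. Its next
elastic collision produces such an atom with probability $1-9/(8w)$. The
variable $\zeta=-\ln z$ has
${\rm Prob}(\zeta>t)=\frac98\max\{e^{-t}-\frac19,0\}$, so
\[
{\rm Prob}(\zeta>t+\ln w)\le{\rm Prob}(\zeta>t)/w .
\]
Integrating over $t>0$ gives $\langle\min\{\zeta,\ln w\}\rangle\ge\mu(1-1/w)$.
Thus the mean decrease of $\max\{\ln w,0\}$ in a collision is at least $\mu$
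times the probability of producing an atom above $\Et$. This quantity starts
at $\ln(R/3)$ and is never negative, so $N_{\rm ej}\le\ln(R/3)/\mu$. Using
Eq.~(\ref{wald}), we obtain the ceiling
\begin{equation}
N\le3+\tfrac38\Gamma\sigma_\infty\bar S
+P_U\left[1+\frac{\ln(R/3)+\xi\Gamma\ln(8R/3)}{\mu}\right].
\label{ceiling}
\end{equation}
It contains no 3-body parameter.

\subsection{Sensitivity to the resonance}

We return to the universal cross sections and assume $0.6\le a/a_*\le6$.
Varying $a_*$ at fixed $a$ changes $x$ and nothing else. In this subsection,
$C$ denotes numerical constants.

We insert Eqs.~(\ref{key}) and (\ref{disp}) into Eq.~(\ref{sens}). For $j=0$,
we use $|h_0|\ge k_0$ and $D_0\le2$. For $j\ge1$, the factors of $|h_j|$
cancel:
\begin{equation}
|\partial_x\ln\sigma_j|\,D_j\le
2b'+2bKP\sqrt{\frac{j+3}{4\pi a^2S_{\min}}}\,.
\end{equation}
Summing over $j$ gives
\begin{equation}
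|\partial_x(p_0,W_0)|\le
CY\Big(1+\frac{P}{\sqrt\tau}\Big)\sum_{i=0}^J(i+1)^{3/2}B_i .
\end{equation}
The factor $P$ depends only on $\Om_0$ and the sum depends only on the
energies, so they can be averaged separately.

Let $\vartheta$ be the angle between $\Om_0$ and the shortest axis of the
cloud. Then $S(\Om_0)\le S_{\min}/|\cos\vartheta|$, and unitarity gives
\[
\langle P\rangle\le\langle\min\{1,\tau/|\cos\vartheta|\}\rangle
\le\big\langle(\tau/|\cos\vartheta|)^{1/2}\big\rangle=2\sqrt\tau .
\]

The sum is cut off both by the trap depth and by inelastic collisions. If
$1\le i\le J$, then $E_{i-1}>\Et$, and hence $1\le\sqrt R\,k_{i-1}/k_0$. Also,
$B_i\le\beta_{i-1}\le k_{i-1}/(0.32\tanh\eta_*)$. Since
$\langle k_i\rangle=k_0(\frac{13}{18})^i$, the average of $B_i$ times the
indicator of $i\le J$ is at most
\begin{equation}
\min\big\{1,\ Ce^{\Lambda}(\tfrac{13}{18})^i\big\},\qquad
\Lambda=1+\min\{L,\ \ln\coth\eta_*\}.
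\label{cutoff}
\end{equation}
The average of the sum is therefore at most $C\Lambda^{5/2}$. These bounds
also justify differentiating under the average, and we conclude that
\begin{equation}
\left|\frac{\partial N}{\partial\ln a_*}\right|\le C_0\,Y\Lambda^{5/2}.
\label{resonant}
\end{equation}
The constant $C_0$ is a pure number. It is the same for all densities, aspect
ratios, trap depths with $R>6$, and values of $\eta_*\ge0$.

\subsection{Width of a loss feature}

To obtain Eq.~(\ref{main}), we must compare $Y$ with $N$ and include the
nonresonant dependence on $a$. From now on, the positive constants $C$ and $c$
may depend on the aspect ratios and on an upper limit for $\tau$. They do not
depend on $R$ or $\eta_*$.

\subsubsection*{Comparison of $Y$ with $N$}

We claim that
\begin{equation}
Y\le CL^5N .
\label{harnack}
\end{equation}
This is immediate if $\sigma_\infty S_{\max}\le\frac13$, so we may assume that
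the opacity is also bounded from below.

Write $u=\sum_\nu u^{(\nu)}$, where $u^{(\nu)}$ counts the atoms lost after a
chain of $\nu$ collisions:
\begin{equation}
u^{(\nu)}=2^\nu\Big\langle\Theta({\cal E}_\nu-\Et)\int
\prod_{i=0}^{\nu-1}d\ell_i\,\sigma_{AA}({\cal E}_i)\,n(\bm r_{i+1})
\prod_{i=0}^{\nu}e^{-\sigma_{AA}({\cal E}_i)s_i}\Big\rangle .
\label{paths}
\end{equation}
Here ${\cal E}_i$, $\ell_i$, and $s_i$ are the energy, length, and column
density of flight $i$. The last flight extends to infinity, and the average is
over the velocities. The integral is a probability. A product of $\nu$ uniform
energy fractions exceeds $1/R$ with probability at most $L^\nu/\nu!$. With
$\nu_0=\lceil12L\rceil$, we thus have
\begin{equation}
u^{(\nu)}\le(2L)^\nu/\nu!\le2^{-\nu}\qquad(\nu>\nu_0).
\label{tail}
\end{equation}

Choose a point $\bm r_c$ in the core $\{f\ge\frac12\}$, and define the
contraction $\Phi\bm r=\bm r+(\bm r_c-\bm r)/\nu_0$. Set $E_s=E_d/\nu_0$ and
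suppose $E\le E'\le E_s$. We apply $\Phi$ to a path with $\nu\le\nu_0$ and
multiply all its energies by $E'/E$. The factors in Eq.~(\ref{paths}) change as
follows.
\begin{itemize}
\item Each $d\ell_i$ is multiplied by $1-1/\nu_0$.
\item By log-concavity, $n(\Phi\bm r)\ge2^{-1/\nu_0}n(\bm r)$.
\item Each $\sigma_{AA}$ decreases, by at most a factor $1+1/(2\nu_0)$.
\item Each $s_i$ increases by at most $CS_{\max}/\nu_0$. Indeed, for both
profiles this bounds the integral of $|n(\Phi\bm r)-n(\bm r)|$ along any line.
\item The step function does not decrease.
\end{itemize}
There are at most $\nu_0+1$ factors of each kind, so the weight of the path
falls by at most a constant factor. Together with Eq.~(\ref{tail}), this gives
\begin{equation}
u(\bm r,\Om,E)\le1+C\,u(\Phi\bm r,\Om,E').
\label{compare}
\end{equation}

Choose $f_0<\frac12$ so small that the optical depth
$\sigma_\infty\int n\,d\ell$ of the region $f<f_0$ is at most $\frac14$ along
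every line. The region ${\cal G}=\{f\ge f_0\}$ is convex and contains the core.
Let $\bar u$ be the uniform average of $u$ over ${\cal G}$, over directions,
and over energies in $[\frac12E_s,E_s]$. Let $Y_s$ be defined like $Y$, but
with $E\le\frac12E_s$.

Consider the first collision of an atom with $E\le\frac12E_s$. It occurs
outside ${\cal G}$ with probability at most $\frac14$, and it then yields at
most $2Y_s$. If it occurs at $\bm r_1\in{\cal G}$, we apply
Eq.~(\ref{compare}) to the two outgoing atoms. Their distribution
(\ref{recoil}) is at most 4 times the isotropic one. We average over
$E'\in[\frac12E_s,E_s]$ and over $\bm r_c$. The point $\Phi\bm r_1$ then covers
a subset of ${\cal G}$ whose volume is $\nu_0^{-3}$ times that of the core.
Hence
\begin{equation}
Y_s\le C+\tfrac12Y_s+C\nu_0^3\,\bar u .
\label{upper}
\end{equation}

Next, $f^3$ is bounded below on a neighborhood of ${\cal G}$, and the
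attenuation is bounded. The first collision of the recombination atom
therefore has a distribution in position and direction that is at least $c$
times the uniform, isotropic distribution on ${\cal G}$. This component
produces isotropic atoms with energies uniform on $[0,\frac23E_d]$. A fraction
$3/(4\nu_0)$ of them lie in $[\frac12E_s,E_s]$, so $N\ge c\bar u/\nu_0$. Since
$Y_s$ is finite and $N\ge2$, Eq.~(\ref{upper}) gives $Y_s\le C\nu_0^4N$.

Finally, follow the avalanche of an atom with $\frac12E_s<E\le E_d$ until every
atom has left or has fallen below $\frac12E_s$. The number of such atoms is
largest if none leaves. In that case, with $t=2E/E_s$, its mean $F(t)$
satisfies $F(t)=(2/t)\int_0^tF$ for $t>1$ and $F=1$ for $t<1$. The solution is
$F(t)=2t\le4\nu_0$. Each of these atoms yields at most $Y_s$, so
$Y\le4\nu_0Y_s$. This proves Eq.~(\ref{harnack}).

\subsubsection*{Dependence on the opacity and the trap depth}

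At fixed $\eta_*$ and aspect ratios, $N$ depends on $a$ only through $x$,
$\tau$, and $R$.

Changing $\tau$ is equivalent to multiplying all cross sections by a common
factor. By Eqs.~(\ref{sens}) and (\ref{cutoff}), the dimer flights contribute
at most $CY\Lambda^2$ to $|\partial N/\partial\ln\tau|$. Differentiating
Eq.~(\ref{paths}) multiplies the integrand by at most $C(\nu+1)$ in absolute
value. With Eq.~(\ref{tail}), this gives
$|\partial u/\partial\ln\tau|\le CLY$. The recombination event and the dimer
launch at most $1+J$ atoms, so Eq.~(\ref{wald}) implies
\begin{equation}
|\partial N/\partial\ln\tau|\le CYL^2 .
\label{dtau}
\end{equation}

To vary $R$, we raise the trap depth to $(1+\epsilon)\Et$ and use the same
random avalanche. The loss changes only through atoms that leave with energy
in $[\Et,(1+\epsilon)\Et]$ and dimers that leave with energy in twice that
interval. For $R>6$ and small $\epsilon$, such a particle must have come from a
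collision. The outgoing energies are uniform, so each outgoing particle lands
in its interval with probability at most $\frac98\epsilon$. The mean number of
relevant dimer collisions is at most $\langle J\rangle$. The mean number of
atom-atom collisions is at most $e^{\sigma_\infty S_{\max}}N$, because each
flight of an atom above $\Et$ ends in its loss with probability at least
$e^{-\sigma_\infty S_{\max}}$. Thus
\begin{equation}
|\partial N/\partial\ln R|\le C(N+L).
\label{dR}
\end{equation}

\subsubsection*{The line shape}

The variables $x$, $\ln\tau$, and $\ln R$ are linear in $\ln a$. Adding
Eqs.~(\ref{resonant}), (\ref{dtau}), and (\ref{dR}) shows that $N$ is locally
Lipschitz, with
\begin{equation}
|dN/d\ln a|\le C\,(YL^{5/2}+N).
\end{equation}
Inserting Eq.~(\ref{harnack}) completes the proof of Eq.~(\ref{main}). If
$\sigma_\infty S_{\max}\le\frac13$, then $Y\le2$ and the exponent improves from
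$15/2$ to $5/2$.

Suppose $N$ changes by a factor of 2 between $a_1$ and $a_2>a_1$, and let $L$
take its value at $a_1$. Then
\begin{equation}
\ln(a_2/a_1)\ge\frac{\ln2}{C_1L^{15/2}}\,.
\end{equation}
This lower limit on the width holds even for $\eta_*=0$, where the threshold
cross section diverges at $a_*$. To reach a small width $W=\ln(a_2/a_1)$, the
ratio $E_d/\Et$ would have to be at least $\exp(c\,W^{-2/15})$.

\subsection{$^7$Li atoms}

Machtey et al.\ observed a peak near $200\,a_0$ in a thermal gas. They fitted
it to an avalanche model with the peak height as a free parameter
\cite{Machtey}. Equation~(\ref{ceiling}) limits that height.

We take the experimental variables from Table~I of Ref.~\cite{LSB2}:
$3.5\times10^4$ atoms at $1.4\,\mu$K, trapping frequencies of 1300, 1300, and
190\,Hz, and $\Et=7\,\mu$K. The rms radii are $4.99$ and $34.1\,\mu$m, so
$S_{\min}=32.7\,\mu{\rm m}^{-2}$. With $\varepsilon^2=1-(190/1300)^2$,
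\[
\bar S=S_{\min}\frac{\arcsin\varepsilon}{\varepsilon}=47.1\,\mu{\rm m}^{-2},
\qquad
S_{\rm rms}=S_{\min}\sqrt{\frac{{\rm artanh}\,\varepsilon}{\varepsilon}}
=53.2\,\mu{\rm m}^{-2}.
\]
At $a=200\,a_0$, we have $R=88$,
$\sigma_U=9.50\times10^{-3}\,\mu{\rm m}^2$, and
$\sigma_\infty=2.82\times10^{-3}\,\mu{\rm m}^2$. These give $\xi=0.173$ and
$P_U=0.155$, and the ceiling is
\begin{equation}
N\le3+0.08+0.155\times7.65<4.3 .
\end{equation}
Avalanches can thus raise $L_3$ at this scattering length by less than 45\%.
No S-wave atom-dimer interaction can produce a larger enhancement, including
one with a trimer above the threshold. If range corrections reduced $E_d$ to
half its universal value, the ceiling would still be below 5.

\subsection{$^{39}$K atoms}

LSB did not analyze the condensate feature at $30.4\,a_0$ \cite{Zaccanti},
because it lies outside the universal region. The ceiling can be applied there,
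provided that S-wave scattering dominates and $\sigma_{AA}\le8\pi a^2$. These
assumptions are less secure at so small a scattering length.

We use the variables that Ref.~\cite{LSB2} lists for the range 68--$372\,a_0$:
$1.3\times10^5$ atoms in an isotropic 75\,Hz trap with $\Et=1\,\mu$K. At
$30.4\,a_0$, they give $S=1.53\times10^3\,\mu{\rm m}^{-2}$ and $\xi=0.115$.
With $E_d=\hbar^2/ma^2$, we have $R=4.8\times10^3$ and $P_U=0.118$, so $N<4.7$.
If $E_d$ is four times smaller, $N<7.4$. Both limits are well below the value
of about 13 given by the model of Ref.~\cite{Zaccanti}.

\section{Remaining questions}
\label{sec:open}

We have replaced the numerical evidence against a narrow avalanche peak by two
kinds of inequality. Equations~(\ref{main}) and (\ref{resonant}) show that the
loss does not inherit the small width of the atom-dimer resonance.
Equation~(\ref{ceiling}) shows that, in a thin cloud, nonuniversal S-wave
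interactions cannot make a tall peak either.

The width bounds do not establish the conclusion of LSB in unqualified form.
They allow a feature to narrow logarithmically as the trap depth and $\eta_*$
tend to zero. We do not claim that the powers of the logarithms are optimal.
The $^7$Li condensate \cite{Pollack,Dyke} and the thermal $^{39}$K gas
\cite{Zaccanti} are too opaque for Eq.~(\ref{ceiling}). For those experiments,
the simulations of Ref.~\cite{LSB2} remain the quantitative evidence.

Like the LSB model, our analysis omits higher partial waves, curved
trajectories, the thermal motion of the target atoms, and any preexisting
population of dimers. A peak that exceeds the ceiling must involve one of
these effects or a process other than an avalanche.

\begin{thebibliography}{99}
\bibitem{Efimov} V.~Efimov, Phys.\ Lett.\ B {\bf 33}, 563 (1970).
\bibitem{BH} E.~Braaten and H.-W.~Hammer, Phys.\ Rep.\ {\bf 428}, 259 (2006).
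\bibitem{Knoop} S.~Knoop et al., Nature Phys.\ {\bf 5}, 227 (2009).
\bibitem{Zaccanti} M.~Zaccanti et al., Nature Phys.\ {\bf 5}, 586 (2009).
\bibitem{Pollack} S.~E.~Pollack, D.~Dries, and R.~G.~Hulet,
Science {\bf 326}, 1683 (2009).
\bibitem{Machtey} O.~Machtey, Z.~Shotan, N.~Gross, and L.~Khaykovich,
Phys.\ Rev.\ Lett.\ {\bf 108}, 210406 (2012).
\bibitem{Dyke} P.~Dyke, S.~E.~Pollack, and R.~G.~Hulet, arXiv:1302.0281.
\bibitem{Zenesini} A.~Zenesini et al., arXiv:1406.3443.
\bibitem{Hu} M.-G.~Hu, R.~S.~Bloom, D.~S.~Jin, and J.~M.~Goldwin,
Phys.\ Rev.\ A {\bf 90}, 013619 (2014).
\bibitem{LSB3} C.~Langmack, D.~H.~Smith, and E.~Braaten, arXiv:1302.5925.
\bibitem{LSB1} C.~Langmack, D.~H.~Smith, and E.~Braaten, arXiv:1205.2683.
\bibitem{LSB2} C.~Langmack, D.~H.~Smith, and E.~Braaten, arXiv:1209.4912.
\bibitem{Yudkin} Y.~Yudkin, R.~Elbaz, J.~P.~D'Incao, P.~S.~Julienne, and
L.~Khaykovich, arXiv:2308.06237.
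\bibitem{Schuster} J.~Schuster et al., Phys.\ Rev.\ Lett.\ {\bf 87}, 170404
(2001).
\bibitem{MKK} O.~Machtey, D.~A.~Kessler, and L.~Khaykovich,
Phys.\ Rev.\ Lett.\ {\bf 108}, 130403 (2012).
\bibitem{Bal} G.~Bal and A.~Jollivet, arXiv:1703.00691.
\end{thebibliography}

\end{document}
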